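\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red,linkcolor=red,urlcolor=black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dir}{\mathfrak{D}}

\begin{document}
\title[Dirichlet-type membership of RIFs, directly]{A direct proof of the Dirichlet-type membership theorem for rational inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beslikas, Krajina and Torkinejad Ziarati showed that a singular rational inner function of contact order $K$ lies in the Dirichlet-type space $\Dir_\alpha(\D^2)$ exactly when $\alpha<\frac12+\frac1{2K}$. We give an elementary proof that starts from the definition of contact order. It needs no earlier membership theorem and no anisotropic spaces: one boundary identity, the mean value property and Parseval's formula suffice.
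\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rational inner functions on the bidisc.}
Let $\D$ be the open unit disc, $\T$ the unit circle and $\sigma$ normalized arc length on $\T$. A \textit{rational inner function} (RIF) is a rational function that is holomorphic and bounded on the bidisc $\D^2$ and has modulus one almost everywhere on $\T^2$. Up to a monomial and a unimodular constant, every RIF can be written in lowest terms as
$$\varphi=\frac{\widetilde p}{p},\qquad \widetilde p(z_1,z_2)=z_1^mz_2^n\,\overline{p(1/\overline{z_1},1/\overline{z_2})},$$
where $p$ is a polynomial of bidegree $(m,n)$ without zeros in $\D^2$; see \cite[Theorem 5.2.5]{Rudin}. The zeros of $p$ on $\T^2$ are the \textit{singularities} of $\varphi$. The standard example is $p=2-z_1-z_2$, which produces a singularity at $(1,1)$.

\subsection{Dirichlet-type spaces on the bidisc.}
For $\alpha\in\mathbb R$, the space $\Dir_\alpha=\Dir_\alpha(\D^2)$ of Kaptano\u{g}lu \cite{PJM} consists of the holomorphic functions $f=\sum_{k,\ell\ge0}a_{k\ell}z_1^kz_2^\ell$ on $\D^2$ with
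$$\|f\|_\alpha^2=\sum_{k,\ell\ge0}(k+1)^\alpha(\ell+1)^\alpha|a_{k\ell}|^2<\infty.$$
These spaces shrink as $\alpha$ grows, and $\Dir=\Dir_1$ is the Dirichlet space. Bickel, Pascoe and Sola \cite{PLMS} asked which RIFs they contain. The answer was found in \cite{BKT}.

\begin{theorem}[Beslikas, Krajina, Torkinejad Ziarati]\label{Main}
Suppose that the RIF $\varphi$ has a singularity on $\T^2$ and has contact order $K$. For every real $\alpha$,
$$\varphi\in\Dir_\alpha(\D^2)\quad\iff\quad\alpha<\frac12+\frac1{2K}.$$
\end{theorem}

Contact order is recalled in the next section. The case $\alpha=1$ settled a conjecture that is implicit in \cite{PLMS} and formulated in \cite{Studia}.

\begin{corollary}\label{Cor}
A RIF that belongs to $\Dir(\D^2)$ has no singularities.
\end{corollary}

The purpose of this note is a simpler proof of Theorem \ref{Main}. The idea for the harder implication is as follows. If $\varphi(\cdot,\zeta_2)$ has a zero at distance $\epsilon$ from $\T$, then $\varphi$ changes by $1$ over a radial step of length $\epsilon$ in $z_1$. Once $z_2$ is moved into $\D$ by a large fixed multiple of $\epsilon$, the same step changes $\varphi$ very little. A mixed difference of $\varphi$ is therefore large, and Parseval's formula bounds mixed differences by the $\Dir_\alpha$ norm.

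\section{Background}
\subsection{Contact order}
A monomial factor affects neither contact order nor membership in $\Dir_\alpha$. From now on, then, $\varphi=\widetilde p/p=\sum a_{k\ell}z_1^kz_2^\ell$ is in lowest terms and has a singularity.

The polynomial $p$ has no zeros on $(\overline\D\times\D)\cup(\D\times\overline\D)$. Indeed, by Hurwitz's theorem a zero $(\zeta_1,z_2)\in\T\times\D$ would make $z_1-\zeta_1$ a common factor of $p$ and $\widetilde p$, and likewise with the variables exchanged. The singularities are common zeros of $p$ and $\widetilde p$, so there are finitely many of them; in particular $m,n\ge1$. Let $E_j\subset\T$ be the set of their $z_j$-coordinates.

For $\zeta_2\in\T\setminus E_2$, the polynomial $p(\cdot,\zeta_2)$ has no zeros on $\overline\D$. Hence
\begin{equation}\label{Slice}
p(z_1,\zeta_2)=p(0,\zeta_2)\prod_{j=1}^m(1-\overline{\lambda_j}z_1),\qquad
\varphi(z_1,\zeta_2)=c\prod_{j=1}^m\frac{z_1-\lambda_j}{1-\overline{\lambda_j}z_1},
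\end{equation}
where $\lambda_j\in\D$ and $c\in\T$ depend on $\zeta_2$. Put
$$\epsilon_1(\zeta_2)=\min_{1\le j\le m}(1-|\lambda_j|).$$
This function is positive and continuous on $\T\setminus E_2$. Exchanging the variables defines $\epsilon_2$ on $\T\setminus E_1$.

\begin{definition}[Theorem 3.5 and Definition 3.6 of \cite{PLMS}]\label{Contact}
Each $\tau_2\in E_2$ has an exponent $K(\tau_2)>0$ such that $\epsilon_1(\zeta_2)\asymp|\zeta_2-\tau_2|^{K(\tau_2)}$ as $\zeta_2\to\tau_2$ in $\T$. The largest of these exponents is the $z_1$-contact order $K^1$. The $z_2$-contact order $K^2$ is obtained from $\epsilon_2$ in the same way.
\end{definition}

One has $K^1=K^2\ge2$ by \cite{PLMS,Pisa}, and this common value is the contact order $K$. Nothing else from the theory of singular RIFs is used below.

\subsection{Previous results}
The implication $\Leftarrow$ in Theorem \ref{Main} goes back to \cite[Theorems 4.1 and 9.1]{PLMS}; see also \cite{Bergqvist,Studia}. The proof of the converse in \cite{BKT} has two stages.

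The first is a theorem of Beslikas and Sola \cite[Corollary 2.2]{Studia}, which gives the threshold $s<1+1/K$ for the anisotropic weights $(k+1)^s$ and $(\ell+1)^s$. Its necessity part removes multiple zeros by means of Toeplitz operators and von Neumann's inequality. It then compares the pseudohyperbolic distances between branches of the zero set, case by case, in the local model of \cite{Polonici}. The second stage, carried out in \cite{BKT}, extends $\varphi$ to two further polydiscs and splits its Taylor coefficients into three regions in order to pass to the weight of $\Dir_\alpha$.

The argument below replaces both stages. It looks at a single zero in each slice, so multiplicities and the relative position of the branches play no role.

\section{A derivative bound and norm estimates}

Write $\partial_j=\partial/\partial z_j$. Logarithmic differentiation in \eqref{Slice} gives, for $\zeta=(\zeta_1,\zeta_2)\in\T^2$ with $\zeta_2\notin E_2$,
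\begin{equation}\label{Identity}
|\partial_1\varphi(\zeta)|=\frac{\zeta_1\partial_1\varphi(\zeta)}{\varphi(\zeta)}
=\sum_{j=1}^m\frac{1-|\lambda_j|^2}{|\zeta_1-\lambda_j|^2}
=m-2\operatorname{Re}\frac{\zeta_1\partial_1p(\zeta)}{p(\zeta)}.
\end{equation}
The mean of this expression in $\zeta_1$ is $m$. The key step is to take its mean in the \textit{other} variable.

\begin{lemma}\label{Derivative}
There is a constant $A\ge1$ such that
$$|\partial_1\varphi(z_1,z_2)|\le\frac{A}{1-|z_2|},\qquad (z_1,z_2)\in\overline\D\times\D.$$
\end{lemma}

\begin{proof}
Let $A=m+2\max_{\T}|\partial_1p(\cdot,0)/p(\cdot,0)|$, which is finite since $p(\cdot,0)$ has no zeros on $\T$. For $\zeta_1\in\T\setminus E_1$, the polynomial $p(\zeta_1,\cdot)$ has no zeros on $\overline\D$. So \eqref{Identity} and the mean value property give
$$\int_\T|\partial_1\varphi(\zeta_1,\zeta_2)|\,d\sigma(\zeta_2)=m-2\operatorname{Re}\frac{\zeta_1\partial_1p(\zeta_1,0)}{p(\zeta_1,0)}\le A.$$
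Cauchy's formula in $z_2$ now yields the bound when $z_1\in\T\setminus E_1$. Continuity and the maximum principle in $z_1$ extend it to $\overline\D$.
\end{proof}

Since $\varphi$ is bounded, and continuous on $\overline{\D^2}$ away from finitely many points, the function $\zeta\mapsto\varphi(r\zeta_1,\rho\zeta_2)$ has Fourier coefficients $r^k\rho^\ell a_{k\ell}$ for all $r,\rho\in[0,1]$. We use this in both halves of the next proof.

\begin{proposition}\label{Criterion}
Let $\frac12\le\alpha\le1$. Then $\varphi\in\Dir_\alpha$ if and only if $\epsilon_1^{1-2\alpha}$ and $\epsilon_2^{1-2\alpha}$ are integrable on $\T$.
\end{proposition}

\begin{proof}
\textit{Necessity.} Let $\varphi\in\Dir_\alpha$. For $0<t<1/(4A)$, put $r=1-t$, $\rho=1-4At$ and
$$\Delta_t(\zeta)=\big[\varphi(\zeta_1,\zeta_2)-\varphi(r\zeta_1,\zeta_2)\big]-\big[\varphi(\zeta_1,\rho\zeta_2)-\varphi(r\zeta_1,\rho\zeta_2)\big].$$
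The Fourier coefficients of $\Delta_t$ are $(1-r^k)(1-\rho^\ell)a_{k\ell}$, of modulus at most $\min(1,4Ak\ell t^2)|a_{k\ell}|$. By scaling, $\int_0^\infty\min(1,xt^2)^2\,t^{-1-2\alpha}dt=C_\alpha x^\alpha$ for $x\ge0$, with $C_\alpha<\infty$. Parseval's formula therefore gives
\begin{equation}\label{Parseval}
\int_\T\Bigg(\int_0^{1/(4A)}\!\!\int_\T|\Delta_t(\zeta)|^2\,d\sigma(\zeta_1)\frac{dt}{t^{1+2\alpha}}\Bigg)d\sigma(\zeta_2)\le C_\alpha(4A)^\alpha\|\varphi\|_\alpha^2.
\end{equation}

Fix $\zeta_2\notin E_2$ with $\epsilon:=\epsilon_1(\zeta_2)\le1/(5A)$, and a zero $\lambda$ of $\varphi(\cdot,\zeta_2)$ with $1-|\lambda|=\epsilon$. Consider the pairs $(t,\zeta_1)$ for which $|r\zeta_1-\lambda|<\epsilon/4$. They satisfy $0<t<5\epsilon/4\le1/(4A)$, and by polar coordinates they form a set of $dt\,d\sigma$-measure at least $\epsilon^2/32$. For such a pair, \eqref{Slice} shows that
$$|\varphi(\zeta_1,\zeta_2)|=1,\qquad|\varphi(r\zeta_1,\zeta_2)|\le\frac{|r\zeta_1-\lambda|}{1-|\lambda|}\le\frac14.$$
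Thus the first bracket in $\Delta_t$ has modulus at least $3/4$. By Lemma \ref{Derivative}, the second has modulus at most $At/(1-\rho)=1/4$. So $|\Delta_t(\zeta)|\ge1/2$, and the expression in parentheses in \eqref{Parseval} is at least
$$\frac14\cdot\frac{\epsilon^2}{32}\cdot\Big(\frac{5\epsilon}4\Big)^{-1-2\alpha}=c_\alpha\,\epsilon^{1-2\alpha}.$$
Hence $\epsilon_1^{1-2\alpha}$ is integrable on the set where $\epsilon_1\le1/(5A)$, and it is bounded elsewhere. By symmetry, $\epsilon_2^{1-2\alpha}$ is integrable too.

\smallskip
\textit{Sufficiency.} Fix $\zeta_2\notin E_2$, and write $\epsilon=\epsilon_1(\zeta_2)$ and $B(z)=\varphi(z,\zeta_2)=\sum_kb_k(\zeta_2)z^k$. By \eqref{Identity}, on $\T$ we have $zB'\overline B=|B'|\le2m/\epsilon$, and $|B'|$ has mean $m$. Therefore
$$\sum_kk|b_k|^2=\int_\T|B'|\,d\sigma=m,\qquad\sum_kk^2|b_k|^2=\int_\T|B'|^2\,d\sigma\le\frac{2m^2}{\epsilon}.$$
Since $(\epsilon k)^{2\alpha}\le\epsilon k+(\epsilon k)^2$, it follows that $\sum_kk^{2\alpha}|b_k|^2\le3m^2\epsilon^{1-2\alpha}$. The function $b_k$ has Fourier coefficients $a_{k\ell}$, so integration in $\zeta_2$ gives
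$$\sum_{k,\ell}k^{2\alpha}|a_{k\ell}|^2\le3m^2\int_\T\epsilon_1^{1-2\alpha}\,d\sigma<\infty.$$
By symmetry, $\sum_{k,\ell}\ell^{2\alpha}|a_{k\ell}|^2<\infty$. Finally, $\sum_{k,\ell}|a_{k\ell}|^2=1$ and $(k+1)^\alpha(\ell+1)^\alpha\le4(1+k^{2\alpha}+\ell^{2\alpha})$, so $\varphi\in\Dir_\alpha$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\frac12\le\alpha\le1$. By Definition \ref{Contact}, $\epsilon_j^{1-2\alpha}$ is integrable exactly when $K^j(2\alpha-1)<1$. Proposition \ref{Criterion} thus says that $\varphi\in\Dir_\alpha$ if and only if $\alpha<\frac12+\frac1{2K}$. As $K\ge1$, this includes $\varphi\in\Dir_{1/2}$ and $\varphi\notin\Dir_1$. The spaces are nested, so the cases $\alpha<\frac12$ and $\alpha>1$ follow.
\end{proof}

Corollary \ref{Cor} is the case $\alpha=1$.

\begin{remark}
The corollary can also be obtained without contact order. Let $\tau$ be a singularity. As $\zeta_2\to\tau_2$ in $\T\setminus E_2$, some root $\lambda\in\D$ of $\widetilde p(\cdot,\zeta_2)$ tends to $\tau_1$. Since $\varphi(\cdot,\tau_2)$ is a finite Blaschke product, possibly constant, we have $|\varphi(\lambda,\tau_2)|\to1$. Lemma \ref{Derivative} with the variables exchanged then gives, for $\zeta_2$ near $\tau_2$,
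$$\frac12\le|\varphi(\lambda,\tau_2)-\varphi(\lambda,\zeta_2)|\lesssim\frac{|\zeta_2-\tau_2|}{1-|\lambda|}.$$
So $\epsilon_1(\zeta_2)\lesssim|\zeta_2-\tau_2|$, and $1/\epsilon_1$ is not integrable. By Proposition \ref{Criterion}, $\varphi\notin\Dir$.
\end{remark}

The same estimate shows that $K^1\ge1$. If $K$ is read as $\max(K^1,K^2)$, the proof of Theorem \ref{Main} therefore does not even need the cited fact that $K^1=K^2\ge2$.

\section{Acknowledgments}
Theorem \ref{Main} belongs to the authors of \cite{BKT}. So does the insight that the absence of zeros of $p$ on $\T\times\D$ and $\D\times\T$ ties the scales of the two variables together; Lemma \ref{Derivative} is a pointwise expression of it. The reduction to Blaschke slices and to integrals of powers of $\epsilon_j$ comes from \cite{PLMS} and is also used in \cite{Studia}. The one-variable bound in the sufficiency argument is \cite[Lemma 9.3]{PLMS}, reproved here. Identity \eqref{Identity} is classical, and its right-hand side also occurs in Knese's work on sums of squares \cite{Knese}. Measuring the smoothness of an inner function by how far its modulus drops along radii is an idea of Ahern \cite{Ahern}, and mixed differences are a standard tool for product-type norms. The contribution of this note is Lemma \ref{Derivative} and its use to bound a mixed difference from below.

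\section{AI disclosure}
The argument and the text of this note were produced by an AI system.

\end{document}
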